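# What decisions are possible when no voter is powerful

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majority voting on pairs can produce any tournament on $n$ alternatives. Kalai extended this to every neutral monotone rule in which each voter has sufficiently small power. The best known sufficient bound on the power was $\exp(-C\sqrt n\log n)$, and Kalai and Lifshitz asked whether it is sharp. We prove that $n^{-C}$ suffices, which is optimal apart from the value of $C$. The voters may be confined to any family of preferences that is closed under permutations and contains a non-regular tournament, so the result also contains Shelah's characterization for majority. Power may be measured by the Shapley value or by the Banzhaf influence. With the latter, the rule need be neither monotone nor neutral, and uniformly random rankings produce each tournament with probability at least $n^{-O(n^2)}$.

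## Annotated Content

§0 Introduction

§1 Basic definitions and facts

§2 When every decision is possible

> [We prove the polynomial bound for "flexible" domains, by coupling one conditioned process for each issue.]

§3 Non-regular tournaments

> [A symmetric family with a non-regular member is flexible. The main theorem follows.]

§4 Random voters

> [We bound the probability of each tournament from below, independently of the number of voters.]

§5 Arbitrary domains

> [If majority can reach every decision, so can every rule with small enough influences. Here no polynomial bound is claimed.]

## §0 Introduction

Condorcet observed that pairwise majority among three candidates can be cyclic. McGarvey [McG53] showed that there is no restriction at all: every tournament on $n$ alternatives is the majority relation of some list of linear orders. By Stearns [Ste59] and Erdős and Moser [ErMo64], the number of voters needed in the worst case has order $n/\log n$. By Alon [Alo02], the best margin that can be guaranteed has order $n^{-1/2}$.

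The theorem has been extended in two directions. Answering a question of Kalai, Shelah [Sh09] changed the *preferences*. He showed that the linear orders can be replaced by a family of tournaments closed under permutations exactly when some member of the family is not regular. Abstention is treated in [LMS10].

Kalai [Kal04] changed the *rule*. He proved that for every $n$ there is $\delta>0$ such that every neutral monotone rule with all Shapley values at most $\delta$ produces every tournament from linear orders. Let $\delta(n)$ be the supremum of such $\delta$. Kalai and Lifshitz [KaLi25, §1.7] proved that
$$\delta(n)\ge \exp(-C\sqrt n\log n)$$
and left open whether this is sharp. We show that $\delta(n)$ is polynomial in $1/n$, and we treat the two directions together.

**0.1 Definition.** Let $X$ be a set of $n\ge3$ alternatives.

1) A *rule* for $N$ voters assigns to each pair $j$ from $X$ a function $f_j:\{-1,1\}^N\to\{-1,1\}$, which turns the votes on $j$ into the decision on $j$. The rule is *neutral* if all the $f_j$ equal one odd function, and *monotone* if they are all increasing.

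2) A rule is *$(\alpha,\tau)$-diffuse* if each $f_j$ takes each value on at least an $\alpha$ fraction of its inputs and satisfies one of the following (see 1.2 for the two indices):

- (i) all Banzhaf influences of $f_j$ are at most $\tau$;
- (ii) $f_j$ is increasing and all its Shapley values are at most $\tau$.

3) A family of tournaments on $X$ is *symmetric* if it is closed under permutations of $X$. A tournament is *regular* if every vertex has out-degree $(n-1)/2$.

The main result, proved in 3.4, is the following.

**0.2 Theorem.** *There is an absolute constant $C$ such that, for every $n\ge3$ and every non-empty symmetric family $\mathfrak D$ of tournaments on $n$ alternatives, the following are equivalent.*

- *(A) For every $\alpha\in(0,\frac12]$ and every $(\alpha,(\alpha/n)^C)$-diffuse rule, with any number of voters, every tournament is the outcome of some profile of preferences from $\mathfrak D$.*
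- *(B) Every tournament is the strict majority relation of some profile from $\mathfrak D$.*
- *(C) Some member of $\mathfrak D$ is not regular.*

The equivalence of (B) and (C) is Shelah's theorem. The new implication is (C)$\Rightarrow$(A). Neither of the two indices is bounded by a power of the other [KaLi25, §1.6], so cases (i) and (ii) are different statements.

**0.3 Corollary.** $(2n)^{-C}\le\delta(n)\le(2+o(1))\dfrac{\log_2 n}{n}$. *In particular, $\delta(n)=n^{-\Theta(1)}$.*

*Proof.* For the lower bound apply 0.2 to the linear orders, with $\alpha=\frac12$. The upper bound is Stearns's count. Let $N$ be the largest odd integer not exceeding $(n-1)/(2\log_2n)$. Then $(n!)^N<2^{\binom n2}$, so majority with $N$ voters misses some tournament. Its Shapley values are $1/N$. $\square$

Suppose, for example, that a neutral monotone rule is invariant under a transitive group of permutations of the voters. Its Shapley values are then $1/N$, so it produces every tournament as soon as $N\ge(2n)^C$.

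Under (i), each tournament also has a probability that is bounded below independently of the number of voters.

**0.4 Theorem.** *There is an absolute constant $C$ with the following property. Let $0<\alpha\le\frac12$, and let a rule be $(\alpha,(\alpha/n)^C)$-diffuse, with every $f_j$ satisfying (i). If the voters choose independent uniformly random linear orders, then each tournament is the outcome with probability at least $\alpha^{Cn^2\ln n}$.*

Some tournament has probability at most $2^{-\binom n2}$. So for fixed $\alpha$ the exponent is optimal up to a factor $O(\log n)$.

In §5 we drop all symmetry and show, without a polynomial bound, that the analogue of (A)$\Leftrightarrow$(B) for Banzhaf influences holds on every domain of yes/no issues. For majority, such domains were studied by Nehring and Pivato [NePi11].

The earlier methods do not reach a polynomial bound. Kalai draws all voters independently from one distribution that favours the arcs of the target, and then applies a sharp threshold theorem. The advantage may have to be $O(n^{-1/2})$, while a rule with Shapley values $\delta$ can have a threshold of width about $1/\log(1/\delta)$. That route therefore needs $\delta$ to be exponentially small in $\sqrt n$. For Banzhaf influences and linear orders, the correlation bounds of Mossel [Mos10] give a qualitative statement. Their additive error has to be smaller than the probability of the target, and this leads to a doubly exponentially small bound on the influences.

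We instead choose the voters one after another. For each pair separately, take random votes conditioned on the desired decision, and reveal them voter by voter. This is the standard Doob transform. A related controlled process was used for a single low-influence function by Eldan, Wigderson and Wu [EWW23].

Our task is to run all $\binom n2$ processes together so that each voter receives an admissible preference. Usually every process asks for a tiny bias, and all the requests can be met. Occasionally a process asks for a large bias, or even dictates a vote, and one such request can almost always be met as well. Hypercontractivity shows that two larger requests rarely fall on the same voter. The coupling preserves the law of each process exactly, so the errors need only be polynomially small.

Our constant $C$ is large, and we do not determine the exact exponent.

**0.5 Question.** 1) Is $\delta(n)=n^{-1+o(1)}$?

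2) Can the factor $\ln n$ be removed from 0.4?

**0.6 Notation.** The letters $j,k,\ell$ denote issues, and $i,t$ denote voters. We write $e_\ell$ for the $\ell$-th unit vector, $\mathbb P$ for probability and $\mathbb E$ for expectation.

## §1 Basic definitions and facts

**1.1 Hypothesis.**

- (a) $E$ is a set of $m\ge2$ *issues*, and $\Omega\subseteq\{-1,1\}^E$ is the *domain* of admissible preferences.
- (b) A *profile* is a sequence $c^1,\dots,c^N\in\Omega$. Its *row* at the issue $j$ is $c_j=(c_j^1,\dots,c_j^N)$.
- (c) For tournaments, $E$ is the set of pairs from $X$, each with a fixed orientation. We write $c_{xy}=1=-c_{yx}$ when $x$ beats $y$.

**1.2 Definition.** Let $A\subseteq\{-1,1\}^N$.

1) For $\theta\in[-1,1]$, let $\pi_\theta$ be the product measure on $\{-1,1\}^N$ whose coordinates have mean $\theta$.

2) Let $I_t^\theta(A)$ be the $\pi_\theta$-probability that changing coordinate $t$ changes membership in $A$. The *Banzhaf influence* of $t$ is $I^0_t(A)$. If $A$ is increasing or decreasing, the *Shapley value* of $t$ is
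$$\psi_t(A)=\frac12\int_{-1}^1I_t^\theta(A)\,d\theta .$$
This is Owen's formula [Owe88] for the Shapley–Shubik index. The indices of a function $f$ are those of $f^{-1}(1)$, or equivalently of $f^{-1}(-1)$.

3) The set $A$ is *$(\alpha,\tau)$-diffuse* if $\pi_0(A)\ge\alpha$ and one of the following holds:

- (i) $I_t^0(A)\le\tau$ for all $t$;
- (ii) $A$ is increasing or decreasing, and $\psi_t(A)\le\tau$ for all $t$.

**1.3 Definition.** Let $0\le\rho<1$ and $d\ge1$. The domain $\Omega$ is *$(\rho,d)$-flexible* if there are distributions $\mu_\emptyset$ and $\mu_{\ell,\sigma}$ on $\Omega$ (for $\ell\in E$, $\sigma=\pm1$), and sets $F(j,k)\subseteq E$ of size at most $d$ (for $j\ne k$), such that:

- (a) $\mu_\emptyset$ has mean $0$, and $\mu_{\ell,\sigma}$ has mean $\sigma e_\ell$;
- (b) $|\mathbb E\,c_jc_k|\le\rho$ under $\mu_\emptyset$, and under every $\mu_{\ell,\sigma}$ with $\ell\notin F(j,k)$.

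Thus under $\mu_{\ell,\sigma}$ the vote on $\ell$ is always $\sigma$, and every other vote is unbiased.

**1.4 Example.** The linear orders are $(\frac13,1)$-flexible. Let $\mu_\emptyset$ be uniform. Then $\mathbb E\,c_{xy}c_{xz}=\frac13$, and disjoint pairs are uncorrelated. Following McGarvey, let $\mu_{\ell,\sigma}$ be uniform on the $(n-1)!$ orders in which the two members of $\ell$ are adjacent, in the order given by $\sigma$. Merging these two alternatives gives a uniform order on $n-1$ elements. Hence (a) holds, and (b) can fail only when $j,k,\ell$ form a triangle.

We use Bonami's two-point inequality; see [OD14, Chapter 9].

**1.5 Fact.** *If $0<r<1$, $p=1+r$ and $a,h\in\mathbb R$, then*
$$(a^2+rh^2)^{1/2}\le\Big(\tfrac12|a+h|^p+\tfrac12|a-h|^p\Big)^{1/p}.$$

**1.6 Claim.** *Let $0<r<1$, $p=1+r$ and $\kappa\ge1$. Let $\xi,\xi'$ be random signs with means $b,b'$, and suppose that*
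$$|\mathrm{Cov}(\xi,\xi')|\le\kappa r(1-|b|)(1-|b'|).$$
*Then for all non-negative functions $u,v$,*
$$\mathbb E\,\big(u(\xi)v(\xi')\big)^{1/p}\le\kappa\,\big(\mathbb E u(\xi)\,\mathbb E v(\xi')\big)^{1/p}.$$

*Proof.* Write $U=u(\xi)^{1/p}=a+h\xi$ and $V=v(\xi')^{1/p}=a'+h'\xi'$. The law of $\xi$ is a mixture of the uniform law, with weight $1-|b|$, and the point mass at a sign $\sigma$, with weight $|b|$. By the convexity of $s\mapsto s^p$ and by 1.5,
$$(\mathbb Eu)^{1/p}\ge(1-|b|)(a^2+rh^2)^{1/2}+|b|(a+h\sigma)\ge\big((\mathbb EU)^2+r(1-|b|)^2h^2\big)^{1/2}.$$
The last step is the triangle inequality for the vectors $(1-|b|)(a,\sqrt r\,h)$ and $|b|(a+h\sigma,0)$. The same bound holds for $v$. Finally,
$$\mathbb E\,UV=\mathbb EU\,\mathbb EV+hh'\,\mathrm{Cov}(\xi,\xi')\le\kappa\big(\mathbb EU\,\mathbb EV+r(1-|b|)(1-|b'|)|hh'|\big),$$
and Cauchy–Schwarz completes the proof. $\square$

**1.7 Claim.** *Let $\Theta$ be a random variable in $(-1,1)$ such that always $\pi_\Theta(A)\ge\alpha>0$. Given $\Theta$, let $Y$ have the law $\pi_\Theta(\,\cdot\mid A)$. Put*
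$$b_t=\mathbb E[Y_t\mid\Theta,Y_1,\dots,Y_{t-1}],\qquad Q=\sum_t(b_t-\Theta)^2 .$$
*Then:*

1) $\mathbb E|b_t-\Theta|\le\mathbb E\,I_t^\Theta(A)/(2\alpha)$ *for every $t$;*

2) $\mathbb E\,e^{Q/8}\le\alpha^{-1/2}$, *and hence* $\mathbb EQ\le4\ln(1/\alpha)$.

*Proof.* We may fix $\Theta=\theta$. Let $M_t$ be the $\pi_\theta$-probability of $A$ given that the first $t$ coordinates equal $Y_1,\dots,Y_t$. So $M_0\ge\alpha$, $M_t>0$ and $M_N=1$.

Given $Y_1,\dots,Y_{t-1}$, let $M^\sigma$ be the $\pi_\theta$-probability of $A$ when coordinate $t$ is also set to $\sigma$. Put $w_\sigma=(1+\sigma\theta)/2$. The conditional probability that $Y_t=\sigma$ is $w'_\sigma=w_\sigma M^\sigma/M_{t-1}$.

1) It follows that
$$b_t-\theta=\frac{(1-\theta^2)(M^+-M^-)}{2M_{t-1}}.$$
The probability of a given initial segment of $Y$ of length $t-1$ is its $\pi_\theta$-probability multiplied by $M_{t-1}/M_0$. Also $|M^+-M^-|$ is at most the $\pi_\theta$-probability, given this segment, that changing coordinate $t$ changes membership in $A$. Summing over the segments gives the bound.

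2) The conditional expectation of $(M_{t-1}/M_t)^{1/2}$ is $B=\sum_\sigma\sqrt{w_\sigma w'_\sigma}$. By Cauchy–Schwarz,
$$\frac{|b_t-\theta|}2=\frac12\sum_\sigma\big|\sqrt{w_\sigma}-\sqrt{w'_\sigma}\big|\big(\sqrt{w_\sigma}+\sqrt{w'_\sigma}\big)\le\sqrt{1-B^2}.$$
So $B\le\exp(-(b_t-\theta)^2/8)$. Therefore
$$(M_0/M_t)^{1/2}\exp\Big(\tfrac18\sum_{i\le t}(b_i-\theta)^2\Big)$$
is a supermartingale starting at $1$. Take $t=N$. The bound on $\mathbb EQ$ follows from Jensen's inequality. $\square$

## §2 When every decision is possible

**2.1 Main Claim.** *For all $\rho,d$ there is $C=C(\rho,d)$ with the following property. Let $\Omega$ be $(\rho,d)$-flexible, let $0<\alpha\le\frac12$, and let $\tau\le(\alpha/m)^C$. If the sets $A_j\subseteq\{-1,1\}^N$ $(j\in E)$ are $(\alpha,\tau)$-diffuse, then some profile from $\Omega$ satisfies $c_j\in A_j$ for every $j$.*

Throughout this section, fix witnesses for the flexibility of $\Omega$, and put
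$$r=\frac{1+\rho}2,\qquad p=1+r,\qquad\gamma=\frac2p-1>0,\qquad\eta=\frac{1-\rho}{10d}.$$
We first explain how to choose one voter with prescribed biases.

**2.2 Definition.** A *kernel* assigns to each $b\in[-1,1]^E$, measurably, a distribution $P_b$ on $\{-1,1\}^E$ with the following properties.

- (a) The mean of $P_b$ is $b$.
- (b) For $j\ne k$,
$$|\mathrm{Cov}_{P_b}(c_j,c_k)|\le\kappa r(1-|b_j|)(1-|b_k|),$$
where $\kappa=1$ if $|b_\ell|\le\eta$ for all $\ell\in F(j,k)$, and $\kappa=1/r$ otherwise.
- (c) $P_b(\Omega)=1$ if $\|b\|_1\le2\eta$, and always $1-P_b(\Omega)\le\|b\|_1-\|b\|_\infty$.

**2.3 Claim.** *There is a kernel.*

*Proof.* Choose a random set $R\subseteq E$ with $\mathbb P(\ell\in R)=|b_\ell|$, in a way specified below. Then choose $c$ as follows.

- If $R=\emptyset$, draw $c$ from $\mu_\emptyset$.
- If $R=\{\ell\}$, draw $c$ from $\mu_{\ell,\mathrm{sgn}\,b_\ell}$.
- If $|R|\ge2$, put $c_\ell=\mathrm{sgn}\,b_\ell$ for $\ell\in R$, and let the other coordinates be independent uniform signs.

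Given $R$, the coordinates in $R$ equal the signs of the $b_\ell$, and the others have mean zero. This proves (a). Also $c\in\Omega$ whenever $|R|\le1$.

*Case 1: $\|b\|_1\le2\eta$.* Let $R=\{\ell\}$ with probability $|b_\ell|$, and let $R=\emptyset$ with the remaining probability. Clause (c) is clear. Since $r\ge\rho+5\eta$,
$$|\mathrm{Cov}(c_j,c_k)|\le\rho+2\eta+\eta^2\le\rho+3\eta\le r(1-2\eta)\le r(1-|b_j|)(1-|b_k|).$$

*Case 2: $\|b\|_1>2\eta$.* Let the events $\ell\in R$ be independent. Fix an issue at which $|b_\ell|$ is largest. If $|R|\ge2$, then $R$ contains some other issue, and (c) follows by a union bound.

The event $j,k\in R$ contributes $b_jb_k$ to $\mathbb E\,c_jc_k$. The event that exactly one of $j,k$ lies in $R$ contributes $0$. Hence
$$\mathrm{Cov}(c_j,c_k)=(1-|b_j|)(1-|b_k|)\;\mathbb E[c_jc_k\mid j,k\notin R],$$
where the right side is read as $0$ if the condition has probability $0$. The last expectation is at most $1$ in absolute value. By 1.3(b) it is also at most $\rho+\sum_{\ell\in F(j,k)}|b_\ell|$ in absolute value. As $\rho+d\eta\le r$, clause (b) follows. $\square$

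*Proof of 2.1.* Fix any kernel, and put
$$W=\frac{32}{\eta^2}\ln\frac{10m}\alpha,\qquad\beta=\frac1{10m^2W}.$$
Note that $m\beta\le\eta$.

Choose independent random variables $\Theta_j$ as follows. If $A_j$ satisfies 1.2(3)(i), let $\Theta_j=0$. Otherwise let $\Theta_j$ be uniform on $[0,\beta/2]$ if $A_j$ is increasing, and uniform on $[-\beta/2,0]$ if it is decreasing. In every case
$$|\Theta_j|\le\beta/2,\qquad\pi_{\Theta_j}(A_j)\ge\alpha,\qquad\mathbb E\,I_t^{\Theta_j}(A_j)\le4\tau/\beta .$$

Now choose $c^1,\dots,c^N\in\{-1,1\}^E$ in turn. At time $t$, let $b_j(t)$ be the mean of coordinate $t$ under $\pi_{\Theta_j}(\,\cdot\mid A_j)$, given that the earlier coordinates are $c^1_j,\dots,c_j^{t-1}$. Draw $c^t$ from $P_{b(t)}$. By the *history* up to time $t$ we mean all the $\Theta_j$ together with $c^1,\dots,c^t$.

$(*)_1$ The process is almost surely well defined, and each $(\Theta_j,c_j)$ has the law described in 1.7 for $A=A_j$. In particular, $c_j\in A_j$.

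[Why? Use induction on $t$. By 2.2(a), given the whole history up to time $t-1$, the sign $c_j^t$ has mean $b_j(t)$. This mean depends only on $\Theta_j$ and the earlier entries of row $j$.]

It remains to show that, with positive probability, all the $c^t$ lie in $\Omega$.

Call $j$ *active* at time $t$ if $|b_j(t)|>\beta$, and *loud* if $|b_j(t)|>\eta$. A loud issue is active. Let $q_{j,t}$ be the probability that $j$ is active at time $t$. Let $G$ be the event that no issue is loud more than $W$ times. Put
$$q=\frac{4\tau}{\alpha\beta^2},\qquad K=\frac{16\ln(1/\alpha)}{\beta^2}.$$

$(*)_2$ We have $q_{j,t}\le q$, $\ \sum_tq_{j,t}\le K$, and $\mathbb P(G)\ge\frac9{10}$.

[Why? If $j$ is active then $|b_j(t)-\Theta_j|>\beta/2$. So the first two bounds follow from $(*)_1$, 1.7 and Markov's inequality. If $j$ is loud then $|b_j(t)-\Theta_j|>\eta/2$. So if $j$ is loud more than $W$ times, the sum $Q$ of 1.7 for row $j$ exceeds $\eta^2W/4$. By 1.7(2), this has probability at most
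$$\alpha^{-1/2}e^{-\eta^2W/32}\le\frac1{10m}.$$
Now sum over $j$.]

The next statement is the main point.

$(*)_3$ For $j\ne k$ and every $t$,
$$\mathbb P(G\text{ holds, and }j,k\text{ are both active at time }t)\le r^{-dW}(q_{j,t}q_{k,t})^{1/p}.$$

[Why? For $0\le i<t$, let $U_i$ be the conditional probability that $j$ is active at time $t$, given $\Theta_j,c_j^1,\dots,c_j^i$. Define $V_i$ in the same way for $k$. Then $U_{t-1}V_{t-1}$ is the indicator of the event that both are active at time $t$.

Let $1\le i<t$, and condition on the whole history up to time $i-1$. Then $U_i$ is a non-negative function of the single sign $c_j^i$. This sign has mean $b_j(i)$, just as it does given the past of row $j$ alone. So the conditional mean of $U_i$ is $U_{i-1}$. The same applies to $V_i$. By 1.6 and 2.2(b),
$$\mathbb E\big[(U_iV_i)^{1/p}\,\big|\,\text{history up to time }i-1\big]\le\kappa_i\,(U_{i-1}V_{i-1})^{1/p}.$$
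Here $\kappa_i=1/r$ if some member of $F(j,k)$ is loud at time $i$, and $\kappa_i=1$ otherwise.

The number $\kappa_i$ is determined by the history up to time $i-1$. Hence $(U_iV_i)^{1/p}/(\kappa_1\cdots\kappa_i)$ is a supermartingale. Since $\Theta_j$ and $\Theta_k$ are independent, Jensen's inequality gives
$$\mathbb E(U_0V_0)^{1/p}\le(q_{j,t}q_{k,t})^{1/p}.$$
On $G$ we have $\kappa_1\cdots\kappa_{t-1}\le r^{-dW}$, and $(*)_3$ follows.]

$(*)_4$ If $C=C(\rho,d)$ is large enough, then with probability at least $\frac8{10}$ the event $G$ holds and no two issues are ever active at the same time.

[Why? By $(*)_2$,
$$\sum_t(q_{j,t}q_{k,t})^{1/p}\le\frac12\sum_t\big(q_{j,t}^{1+\gamma}+q_{k,t}^{1+\gamma}\big)\le Kq^\gamma .$$
By $(*)_2$ and $(*)_3$, it is therefore enough that
$$m^2\,r^{-dW}K\Big(\frac{4\tau}{\alpha\beta^2}\Big)^\gamma\le\frac1{10}.$$
Each of $r^{-dW}$, $K$ and $1/\beta$ is at most $(m/\alpha)^{C'}$, where $C'$ depends only on $\rho$ and $d$. Since $m/\alpha\ge4$ and $\tau\le(\alpha/m)^C$, the inequality holds for large $C$.]

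$(*)_5$ With probability at least $\frac7{10}$, all the $c^t$ lie in $\Omega$ and no two issues are ever active at the same time.

[Why? Let $H_t$ be the event that at most one issue is active at time $t$, and that no issue has been loud more than $W$ times up to and including time $t$. This event is determined before $c^t$ is drawn. On $H_t$,
$$\|b(t)\|_1-\|b(t)\|_\infty\le m\beta\le\eta .$$

Suppose that $H_t$ holds. If no issue is loud at time $t$, then $\|b(t)\|_1\le2\eta$, and so $c^t\in\Omega$ by 2.2(c). If some issue is loud, then by 2.2(c) the conditional probability that $c^t\notin\Omega$ is at most $m\beta$.

There are never more than $mW$ times $t$ at which $H_t$ holds and some issue is loud. Thus
$$\sum_t\mathbb P(H_t\text{ holds and }c^t\notin\Omega)\le m^2W\beta=\frac1{10}.$$
The event in $(*)_4$ implies every $H_t$, so $(*)_5$ follows.]

Together, $(*)_1$ and $(*)_5$ prove 2.1. $\square$

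## §3 Non-regular tournaments

Fix a non-regular tournament $T$ on $n\ge3$ vertices. Write $T(u,v)=1$ if $u$ beats $v$, and $T(u,v)=-1$ if $v$ beats $u$. The *score* of $u$ is $s(u)=\sum_{v\ne u}T(u,v)$. The scores are not all zero, their sum is zero, and each has the parity of $n-1$.

**3.1 Fact.** $\sum_u|s(u)|\le n^2/2$ *and* $\sum_us(u)^2\le n(n-1)(n+1)/3$.

*Proof.* Let $S$ be the set of vertices of positive score. Then
$$\sum_u|s(u)|=2\sum_{u\in S}s(u)\le2|S|(n-|S|)\le n^2/2 .$$
Expanding $\sum_us(u)^2$ gives $n(n-1)$, plus $2$ for each transitive triple, minus $6$ for each cyclic triple. This is at most $n(n-1)+2\binom n3$. $\square$

Clause $(b)_{x,y}$ of [Sh09, 2.1] provides a distribution that favours one pair and is neutral on all the others. We need the favoured vote to be certain, and we need to control the correlations. Both come from the next claim.

By a *random arc* $(u,v)$ we mean a distribution on the arcs of $T$, with $u$ the winner. Call it *moderate* if $\mathbb E|s(u)|$ and $\mathbb E|s(v)|$ are both at most $\frac56n+1$. A mixture of moderate random arcs is moderate.

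**3.2 Claim.** *There is a moderate random arc with $\mathbb Es(u)=1$ and $\mathbb Es(v)=-1$.*

*Proof.* We find four random arcs whose points $(\mathbb Es(u),\mathbb Es(v))$ lie in the four closed quadrants with corner $(1,-1)$. No line strictly separates the corner from four such points. So some mixture of the four has the required means.

$(*)_1$ There is a moderate random arc with $\mathbb Es(u)\le1$ and $\mathbb Es(v)\ge-1$.

[Why? Every tournament has a directed Hamilton path $v_1,\dots,v_n$. Choose one of its arcs uniformly. Then
$$\mathbb Es(u)=-\frac{s(v_n)}{n-1},\qquad\mathbb Es(v)=-\frac{s(v_1)}{n-1},$$
and both numbers lie in $[-1,1]$. By 3.1, both $\mathbb E|s(u)|$ and $\mathbb E|s(v)|$ are at most $n^2/(2(n-1))\le\frac n2+1$.]

$(*)_2$ There is a moderate random arc with $\mathbb Es(u)\le1$ and $\mathbb Es(v)\le-1$.

[Why? Let $a=3$ if some score is at most $-3$, and $a=1$ otherwise. In either case some score is at most $-a$. We first find an arc $(u,v)$ with $s(u)\le1$ and $s(v)\le-a$.

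If two vertices have score at most $-a$, take the arc between them. Otherwise let $v$ be the only such vertex. All other scores are then at least $-2$. Let $d^+$ and $d^-$ be the out-degree and in-degree of $v$. If every in-neighbour of $v$ had score at least $2$, we would get
$$0=\sum_ws(w)\ge s(v)+2d^--2d^+=-s(v)>0 .$$
So some in-neighbour $u$ has $s(u)\le1$.

If $a=1$, both scores of this arc lie in $[-2,1]$, and the arc itself will do. If $a=3$, mix it in equal proportions with the random arc of $(*)_1$. Then $\mathbb Es(u)\le1$ and $\mathbb Es(v)\le(-3+1)/2=-1$. Both expected absolute scores are at most $\frac12(n-1+\frac n2+1)=\frac34n$.]

$(*)_3$ There is a moderate random arc with $\mathbb Es(u)\ge1$ and $\mathbb Es(v)\ge-1$.

[Why? Apply $(*)_2$ to the reverse of $T$.]

For the fourth quadrant there are two cases.

*Case 1: $\sum_ws(w)^2\ge n(n-1)$.* Choose a uniform arc of $T$. A vertex $w$ is its winner with probability $(n-1+s(w))/(n(n-1))$, and its loser with probability $(n-1-s(w))/(n(n-1))$. Hence
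$$\mathbb Es(u)=-\mathbb Es(v)=\frac{\sum_ws(w)^2}{n(n-1)}\ge1 .$$
By 3.1, both expected absolute scores are at most $\frac n2+\frac{n+1}3$. So all four random arcs are moderate, and we are done.

*Case 2: $\sum_ws(w)^2<n(n-1)$.* The vertices of positive score have positive total score, so some arc leaves this set. It has $s(u)\ge1$ and $s(v)\le0$. Similarly, some arc $(u',v')$ has $s(u')\ge0$ and $s(v')\le-1$.

If $n$ is even, all scores are odd, and the first arc lies in the fourth quadrant. If $n$ is odd, then $s(u)\ge2$ and $s(v')\le-2$, and the equal mixture of the two arcs lies there.

So there is a random arc with means $(1,-1)$. In the present case every such random arc is moderate. Indeed, the mean absolute deviation of a random variable is at most half the length of its range, and
$$\frac{\max s-\min s}2\le\Big(\frac{(\max s)^2+(\min s)^2}2\Big)^{1/2}\le\frac n{\sqrt2}\le\frac56n .\qquad\square$$

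**3.3 Claim.** *The family of all tournaments on $X$ isomorphic to $T$ is $(\frac9{10},150^2)$-flexible.*

*Proof.* A bijection $\varphi$ from $X$ onto the vertices of $T$ gives the member $c_{xy}=T(\varphi x,\varphi y)$ of the family.

For $\mu_\emptyset$, take $\varphi$ uniform. By symmetry, the mean is zero and disjoint pairs are uncorrelated. For distinct $x,y,z$,
$$\mathbb E\,c_{xy}c_{xz}=\frac{\sum_ws(w)^2-n(n-1)}{n(n-1)(n-2)}\in\Big[-\frac1{n-2},\frac13\Big].$$
If $n\ge4$, the absolute value is at most $\frac12$. If $n=3$, then $T$ is transitive and the value is $\frac13$.

Now let $\ell=\{x,y\}$, and let $\sigma$ be the sign meaning that $x$ beats $y$. To define $\mu_{\ell,\sigma}$, choose $(u,v)$ as in 3.2, and then choose $\varphi$ uniformly subject to $\varphi x=u$ and $\varphi y=v$. Then $c_{xy}=1$. For $z\notin\ell$,
$$\mathbb E\,c_{xz}=\frac{\mathbb Es(u)-1}{n-2}=0,\qquad\mathbb E\,c_{yz}=\frac{\mathbb Es(v)+1}{n-2}=0 .$$
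Pairs disjoint from $\ell$ have mean zero by symmetry. So 1.3(a) holds.

If $n<150$, take $F(j,k)=E$. Assume now that $n\ge150$. Let $F(j,k)$ consist of the pair completing $j,k$ to a triangle, if there is one, and be empty otherwise. Let $\ell\notin F(j,k)$. If $\ell\in\{j,k\}$, then $\mathbb E\,c_jc_k=0$ by 1.3(a).

Otherwise $j,k,\ell$ are the three edges of a forest, and this forest has a leaf $z'$ outside $\ell$. Say $k=\{z,z'\}$, so that $z'\notin j\cup\ell$. Condition on the values of $\varphi$ at the members of $j\cup k\cup\ell$ other than $z'$. There are at most five of these, and they determine $c_j$. The vertex $\varphi z'$ is uniform among the remaining vertices, so
$$|\mathbb E\,c_jc_k|\le\frac{\mathbb E|s(\varphi z)|+4}{n-5}.$$
If $z\in\ell$, then $\mathbb E|s(\varphi z)|\le\frac56n+1$ by 3.2. If $z\notin\ell$, then by 3.1 this expectation is at most $n^2/(2(n-2))\le\frac56n+1$. Finally, $(\frac56n+5)/(n-5)<\frac9{10}$ for $n\ge150$. $\square$

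**3.4 Conclusion.** *Theorem 0.2 holds.*

*Proof.* $(C)\Rightarrow(A)$: By 3.3, the isomorphism class of a non-regular member of $\mathfrak D$ is flexible, with absolute constants. Given a target tournament $c^*$, let $A_j=f_j^{-1}(c^*_j)$. These sets are diffuse with the same parameters as the rule. Since $m\le n^2$, we may apply 2.1, taking $C=2C(\frac9{10},150^2)$.

$(A)\Rightarrow(B)$: Majority with an odd number $N\ge(2n)^C$ of voters is $(\frac12,(2n)^{-C})$-diffuse, because its Shapley values are $1/N$.

$(B)\Rightarrow(C)$: If all the voters are regular, then the margins of any alternative against the others add up to zero. So no alternative beats all the others. $\square$

## §4 Random voters

Here we prove 0.4. Let $\Omega$ be the set of linear orders, with the witnesses of 1.4, so that $\rho=\frac13$ and $\eta=\frac1{15}$. Write $\mu$ for the uniform distribution on $\Omega$. We need a kernel that stays close to $\mu$.

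**4.1 Claim.** *There is a kernel with the following further properties.*

- *(a) If $\|b\|_1\le2\eta$, then $P_b$ has a density $1+H_b$ with respect to $\mu$, where $\mathbb E_\mu H_b^2\le3\|b\|_2^2$.*
- *(b) If $2\eta<\|b\|_1\le1+\eta$, then $P_b(c)\le n^2\mu(c)$ for every $c\in\Omega$.*

*Proof.* Suppose first that $\|b\|_1\le2\eta$. For $c\in\mathbb R^E$, define the linear functions
$$s_x(c)=\sum_{y\ne x}c_{xy},\qquad h_{xy}(c)=3\Big(c_{xy}-\frac{s_x(c)-s_y(c)}{n+1}\Big),\qquad H_b=\sum_{\{x,y\}}b_{xy}h_{xy}.$$
If $c$ is a linear order and $c_{xy}=1$, then $2\le s_x-s_y\le2(n-1)$. Hence $|h_{xy}|\le3$ and $|H_b|<1$ on $\Omega$. Also $\mathbb E_\mu H_b=0$. So we may define $P_b=(1+H_b)\mu$, and 2.2(c) holds.

The correlations in 1.4 show that $\mathbb E_\mu[s_zc_{xy}]$ equals $\frac{n+1}3$ if $z=x$, equals $-\frac{n+1}3$ if $z=y$, and is zero otherwise. It follows that $\mathbb E_\mu[h_jc_k]$ is $1$ for $j=k$ and $0$ for $j\ne k$. Thus $P_b$ has mean $b$, and
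$$\mathbb E_\mu H_b^2=\sum_jb_jh_j(b)=3\Big(\|b\|_2^2-\frac1{n+1}\sum_xs_x(b)^2\Big)\le3\|b\|_2^2 .$$
Reversing the order shows that $\mathbb E_\mu[H_bc_jc_k]=0$. So $|\mathrm{Cov}_{P_b}(c_j,c_k)|\le\frac13+\eta^2$, which gives 2.2(b) as in Case 1 of 2.3.

For $\|b\|_1>2\eta$, keep Case 2 of 2.3. Let $c\in\Omega$, and assume that $\|b\|_1\le1+\eta$. The event $|R|\le1$ contributes at most $1/(n-1)!=n\mu(c)$ to $P_b(c)$. The event $|R|\ge2$ contributes at most
$$\prod_\ell\frac{1+b_\ell c_\ell}2\le2^{-m}e^{1+\eta}\le3\mu(c),$$
since $n!\le2^m$. As $n+3\le n^2$, clause (b) follows. $\square$

*Proof of 0.4.* Fix a target $c^*$, and run the process of §2 with this kernel and with $A_j=f_j^{-1}(c_j^*)$. All the $\Theta_j$ are zero. So a sequence $(c^1,\dots,c^N)$ that can occur has probability $\prod_tP_{b(t)}(c^t)$.

Call a time $t$ *small* if $\|b(t)\|_1\le2\eta$, and *large* otherwise. Put
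$$Q=\sum_t\|b(t)\|_2^2,\qquad\Lambda=\prod_{t\text{ small}}\big(1+H_{b(t)}(c^t)\big).$$
By 1.7(2), $\mathbb EQ\le4m\ln(1/\alpha)$. At a small time, the conditional expectation of the new factor of $\Lambda$ is
$$1+\mathbb E_\mu H_{b(t)}^2\le\exp\big(3\|b(t)\|_2^2\big).$$
Hence $\mathbb E[\Lambda e^{-3Q}]\le1$.

Now use Markov's inequality twice, together with $(*)_1$ and $(*)_5$ from the proof of 2.1. We obtain a set $S$ of profiles of linear orders such that the process lands in $S$ with probability at least $\frac12$, and every profile in $S$ satisfies the following:

- its outcome is $c^*$;
- no two issues are active at the same time;
- $Q\le40m\ln(1/\alpha)$ and $\Lambda\le10e^{3Q}$.

Along a profile in $S$ we have $\|b(t)\|_1\le\|b(t)\|_\infty+\eta$ for every $t$. So at each large time some issue is loud, and 4.1(b) applies. In particular, there are at most $Q/\eta^2=225Q$ large times. The probability of the profile under our process is therefore at most $10e^{3Q}n^{450Q}$ times its probability under $\mu^N$. Summing over $S$ gives
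$$\mu^N(S)\ge\frac1{20}\exp\big(-40m(3+450\ln n)\ln(1/\alpha)\big).$$
Since $\alpha\le\frac12$, this is at least $\alpha^{Cn^2\ln n}$ for a large absolute constant $C$. $\square$

## §5 Arbitrary domains

If we give up the polynomial bound, flexibility is not needed. The next claim is a discrete counterpart of the Gaussian reverse Hölder inequality of [CDP15]. The lower bounds in [Mos10] assume that the maximal correlation between each coordinate and all the others is less than one. We assume only that the covariance matrix is non-singular.

**5.1 Claim.** *Let $\mu$ be a distribution on $\{-1,1\}^E$ with mean zero, whose covariance matrix $\Sigma$ has least eigenvalue $\lambda>0$. For every $\varepsilon>0$ there is $\tau>0$, independent of $N$, with the following property. If all Banzhaf influences of the sets $A_j\subseteq\{-1,1\}^N$ are at most $\tau$, then*
$$\mu^N(c_j\in A_j\text{ for all }j)\ge\prod_j\pi_0(A_j)^{1/\lambda}-\varepsilon .$$

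*Proof.* Put $\zeta=\varepsilon/3$, and note that $\lambda\le1$. Choose $a>1/\lambda$ so close to $1/\lambda$ that $s^a\ge s^{1/\lambda}-\zeta$ for all $s\in[0,1]$. For $b\in[-1,1]^E$, let
$$g(b)=\mathbb E_\mu\prod_j(1+b_jc_j)^a .$$

$(*)$ There is $\beta>0$ such that $g(b)\ge1$ whenever $|b_j|>\beta$ for at most one $j$.

[Why? Near the origin,
$$g(b)=1+\tfrac12\big(a^2\,b^{\mathsf T}\Sigma b-a\|b\|_2^2\big)+O(\|b\|_2^3).$$
As $a\lambda>1$, there is $\beta_0>0$ such that $g(b)\ge1$ when $\|b\|_\infty\le\beta_0$. By strict convexity, $g>1$ on the compact set $\{se_j:j\in E,\ \beta_0\le|s|\le1\}$. By continuity, $g>1$ on a neighbourhood of this set. Take $\beta\le\beta_0$ small enough.]

Draw $c^1,\dots,c^N$ independently from $\mu$. Let $M_{j,t}$ be the probability that $c_j\in A_j$, given $c_j^1,\dots,c_j^t$, and write
$$M_{j,t}=M_{j,t-1}+\Delta_{j,t}c_j^t .$$
The number $\Delta_{j,t}$ depends only on the first $t-1$ entries of row $j$. Moreover,
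$$|\Delta_{j,t}|\le M_{j,t-1},\qquad\mathbb E|\Delta_{j,t}|\le\tau,\qquad\sum_t\mathbb E\Delta_{j,t}^2\le1 .$$

Put $\Phi_t=\prod_jM_{j,t}^a$. Say that there is a *collision* at time $t$ if $|\Delta_{j,t}|>\beta\zeta$ for two different issues $j$. Stop just before the first time $t$ at which there is a collision or $\Phi_{t-1}\le\zeta$.

At each step that is taken, all the $M_{j,t-1}$ exceed $\zeta$. So the vector $b_j=\Delta_{j,t}/M_{j,t-1}$ satisfies the hypothesis of $(*)$. The conditional mean of $\Phi_t$ is $\Phi_{t-1}g(b)$, so the stopped process is a submartingale. It takes values in $[0,1]$, and $\Phi_N$ is the indicator of the desired event. Therefore
$$\prod_j\pi_0(A_j)^a\le\mu^N(c_j\in A_j\text{ for all }j)+\zeta+\mathbb P(\text{there is a collision}).$$

Let $q_{j,t}=\mathbb P(|\Delta_{j,t}|>\beta\zeta)$. Then $q_{j,t}\le\tau/(\beta\zeta)$ and $\sum_tq_{j,t}\le(\beta\zeta)^{-2}$. For $j\ne k$ we have $|\Sigma_{jk}|\le1-\lambda$. Put $r=1-\lambda/2$, $p=1+r$ and $\gamma=2/p-1$.

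Repeat the argument for $(*)_3$ in the proof of 2.1, now with all biases zero and all $\kappa_i=1$. It shows that $j$ and $k$ collide at time $t$ with probability at most $(q_{j,t}q_{k,t})^{1/p}$. Hence
$$\mathbb P(\text{there is a collision})\le m^2(\beta\zeta)^{-2}\big(\tau/(\beta\zeta)\big)^\gamma ,$$
which is at most $\zeta$ for small $\tau$. Together with the choice of $a$, this proves the claim. $\square$

We extend 0.1(1) to arbitrary issues: a rule consists of one function $f_j$ for each $j\in E$.

**5.2 Conclusion.** *For every $\Omega\subseteq\{-1,1\}^E$ the following are equivalent.*

- *(A) For every $\alpha\in(0,\frac12]$ there is $\tau>0$ with this property: if each $f_j$ takes each value on at least an $\alpha$ fraction of its inputs and has all Banzhaf influences at most $\tau$, then every vector in $\{-1,1\}^E$ is the outcome of a profile from $\Omega$.*
- *(B) Every vector in $\{-1,1\}^E$ is the strict majority outcome of a profile from $\Omega$.*
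- *(C) The origin is an interior point of the convex hull of $\Omega$.*

The equivalence of (B) and (C) appears in [NePi11].

*Proof.* $(A)\Rightarrow(B)$: The influences of majority on an odd number $N$ of voters tend to zero as $N$ grows.

$(B)\Rightarrow(C)$: By (B), the convex hull of $\Omega$ meets every open orthant. So no non-zero linear functional is non-negative on all of $\Omega$, and (C) follows.

$(C)\Rightarrow(A)$: By (C), some distribution of mean zero gives positive weight to every member of $\Omega$. Since $\Omega$ spans $\mathbb R^E$, the covariance matrix of this distribution has least eigenvalue $\lambda>0$. Given a target $c^*$, apply 5.1 with $A_j=f_j^{-1}(c_j^*)$ and $\varepsilon=\frac12\alpha^{m/\lambda}$. $\square$
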